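\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\adh}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Ghys-like models: optimal bounds]{Ghys-like models of simple maps: optimal dilatation and rotation numbers of unbounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'eritat built quasiconformal models for two classes of maps with a Siegel disk of bounded type: some entire maps with singular values in $\{0,1\}$, and the horn maps of quadratic polynomials. We show that the best dilatation of these models is comparable to $\log^2(M+1)$, where $M$ is the largest entry $a_n$ of the continued fraction of the rotation number. For the horn maps, and for the entire maps with bounded ramification over $1$, a David model exists if and only if $\log a_n=O(\sqrt n)$. For every map of the two classes and almost every rotation number, the Siegel disk is a Jordan domain, compactly contained in the domain of the map, with a critical point on its boundary. This includes maps that almost never have a David model. We also prove that the corresponding Julia-Lavaurs sets have zero area.
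\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $\theta=1/(a_1+1/(a_2+\cdots))$ be irrational, and let $q_n$ be the denominators of its convergents. Consider a holomorphic map with a Siegel disk of rotation number $\theta$. One way to describe the boundary of this disk is the surgery of Ghys and Douady. One takes a map that preserves the unit circle, replaces it inside by a rotation, and straightens the result. When the circle carries a critical point, the Herman-\'Swi\c{a}tek theorem shows that this can be done quasiconformally exactly when $\theta$ has bounded type, that is, when $M=\sup a_n$ is finite.

Ch\'eritat \cite{C} gave a geometric construction of the map one starts from. It applies to a class of entire maps with singular values in $\{0,1\}$, and to the horn maps of the parabolic polynomials $e^{2i\pi p/q}z+z^2$. He deduced that their bounded type Siegel disks are compactly contained in the domain of the map, and bounded by a quasicircle through a critical point. For horn maps he also bounded the dilatation by a function of $M$ that does not depend on $p/q$. Further transcendental maps were treated by Zakeri \cite{Za2}, by Ch\'eritat and Epstein \cite{CE}, and recently by Yang, Zhang and Zhang \cite{YZZ}, always for bounded type.

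Petersen and Zakeri \cite{PZ} went beyond bounded type by using David homeomorphisms \cite{Da}. They treated quadratic polynomials under the condition $\log a_n=O(\sqrt n)$, which holds for almost every $\theta$. Zhang obtained Jordan boundaries under the same condition for the sine family \cite{Zh1} and for all polynomials \cite{Zh2}. Shen \cite{Sh} weakened the condition slightly in the quadratic case. As far as we know, the best necessary condition for the David surgery was $\log a_n=O(n)$, see \cite{Za1}. Renormalization methods now reach further, but they concern polynomials or rotation numbers of high type \cite{SY,DL,DLZ,BS}.

\subsection{Purpose}

We sharpen and extend the results of \cite{C}.

\begin{itemize}
\item The smallest dilatation of a straightening is comparable to $\log^2(M+1)$. The constants depend only on the local degree at the main critical point. For horn maps they are absolute (theorem~\ref{thm_K}).
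\item If the ramification over $1$ is bounded, as it is for horn maps, a David straightening exists if and only if $\log a_n=O(\sqrt n)$. For horn maps its constants do not depend on $p/q$ (theorem~\ref{thm_David}).
\item For \emph{every} map considered in \cite{C}, and every $\theta$ with $\log q_n=O(n)$, the Siegel disk is a compactly contained Jordan domain whose boundary contains the main critical point. With bounded ramification, $\log a_n=O(n)$ is enough (theorem~\ref{thm_Jordan}).
\end{itemize}
Compact containment is a conclusion here, not a hypothesis. We also prove, for almost every $\theta$ and for all $\theta$ of bounded type, that the Julia-Lavaurs sets have zero area. This was expected in the conclusion of \cite{C}.

The upper bound in the first statement comes directly from an extension theorem of Yoccoz. The new points are the lower bound of section~\ref{sec_K} and the area estimate of section~\ref{sec_area}. The covering argument in that estimate, and the approximation by bounded type numbers, follow ideas of Zhang \cite{Zh1,Zh2}. Our estimate is local and allows any ramification over $1$, which is what the third statement needs.

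\section{The maps and their pre-models}

\subsection{Simple maps}

We call \textbf{simple} the following maps $f:W\to\bbS^2$.
\begin{itemize}
\item The non affine entire maps with finite singular values in $\{0,1\}$, with $f(0)=0$ and $f'(0)\neq0$, such that the component $U$ of $f^{-1}(\bbD)$ containing $0$ is bounded.
\item The horn maps of the polynomials $P(z)=e^{2i\pi p/q}z+z^2$. We identify the cylinder with $\bbC^*$ so that the upper end is $0$ and the critical value is $1$. The map extends to $0$ and $\infty$, and fixes them with non zero multipliers. The set $U$ is defined as above.
\end{itemize}
We recall the following from \cite{C}. The map $f$ is a covering over $\bbC\setminus\{0,1\}$ and has no finite pole. The set $U$ is a Jordan domain, and $f:\adh U\to\adh\bbD$ is a homeomorphism. The preimage of $1$ on $\partial U$ is the \textbf{main critical point}. We write $d\geq2$ for its local degree.

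We say that $f$ has \textbf{bounded ramification} if all components of the preimage of $\{|w-1|<1\}$ are mapped with degree at most some finite $N$. Horn maps have this property, with $d=N=2$.

For irrational $\theta$, put $f_\theta(z)=f(e^{2i\pi\theta}z/f'(0))$. Let $W_\theta$ be its domain, and $\Delta$ its Siegel disk at $0$, if there is one.

\subsection{The pre-model}

Let $\phi$ be the conformal map from the exterior of $U$ to the exterior of $\bbD$ that fixes $\infty$ and sends the main critical point to $1$. Then $\beta=f\circ\phi^{-1}$ extends by reflection across the unit circle, where it is a homeomorphism with one critical point, of local degree $2d-1$. There is a unique rotation $R$ such that $g=\beta\circ R$ has rotation number $\theta$. It depends continuously on the irrational $\theta$.

We will work in the cylinder $\bbC/\bbZ$, identified with $\bbC^*$ by $z\mapsto e^{2i\pi z}$. The disk $\bbD$ becomes the upper half cylinder, completed by its end. We call $\Omega$ the open lower half cylinder, without its end. Let $c$ and $v$ be the critical point and the critical value of $g$ on $\bbR/\bbZ$. Let $h$ be the homeomorphism with $h(c)=0$ that conjugates $g$ on $\bbR/\bbZ$ to $t\mapsto t+\theta$, and let $\chi=h^{-1}$.

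Unless we say otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$.

\begin{lemma}\label{lem_compact}
For a given $d$, the maps $g$ belong to a compact family of holomorphic maps on a fixed strip around $\bbR/\bbZ$, where
\begin{equation}\label{eq_power}
|g'(z)|\asymp|z-c|^{2d-2}.
\end{equation}
They have negative Schwarzian derivative on $\bbR/\bbZ\setminus\{c\}$.
\end{lemma}

\begin{proof}
Take the image of the branch of $f^{-1}$ on $\{|w|<2\}\setminus[1,2)$ that fixes $0$. Add the component over $\{|w-1|<1/2\}$ that contains the main critical point. This gives a neighborhood of $\adh U$ which, as a surface spread over the plane, depends only on $d$. So for $f_*(z)=1-(1-z)^d$ there is a univalent map $\iota$, defined on a fixed neighborhood of $\adh{U_*}$, with $f\circ\iota=f_*$ and $\iota(U_*)=U$.

The map $\xi=\phi\circ\iota\circ\phi_*^{-1}$ extends by reflection to a univalent map on a fixed annulus. It preserves the unit circle, fixes $1$, and omits $0$ and $\infty$. Such maps form a compact family, and $\beta\circ\xi=\beta_*$. This proves the first claim.

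Since $\Omega$ contains no singular value, a real inverse branch of $g$, lifted to the plane, extends to a holomorphic self-map of the lower half plane. It is not a M\"obius map, so it has positive Schwarzian derivative on its real interval.
\end{proof}

The next lemma is all we use about $g$ away from the circle.

\begin{lemma}\label{lem_branch}
Let $z\in\Omega$, and let $V$ be a simply connected domain of the cylinder that contains $g(z)$.
\begin{enumerate}
\item If $V\subset\Omega$, there is a univalent branch $V\to\Omega$ of $g^{-1}$ sending $g(z)$ to $z$.
\item The same holds if $V$ is a round disk and $v\notin V$, with one exception: $g(z)\in\Omega$, and $z$ is given by the branch on $V\cap\Omega$ that extends the inverse of the circle map.
\end{enumerate}
\end{lemma}

\begin{proof}
All branches of $f^{-1}$ exist on $V$ and omit $\infty$. In the first case they omit $\adh U$. In the second case $V\cap\adh\bbD$ is connected or empty, so at most one of them meets $\adh U$.
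\end{proof}

Fix a small $r_0>0$, depending only on $d$. In the same way, only one component of the preimage of $B(v,r_0)$ by $f$ meets $\adh U$. The corresponding points of $\Omega$ are close to $c$ and satisfy $|g(z)-v|\asymp|z-c|^{2d-1}$. The other components give simply connected subsets of $\Omega$, which we call \textbf{remote}. On each of them, $g$ is either a proper map ramified at one point at most, or a universal covering of the punctured disk.

\subsection{From the pre-model to the model}

A \textbf{straightening} for $f_\theta$ is an orientation preserving homeomorphism $S$ of the sphere with the following properties. It fixes $0$, $1$ and $\infty$, and $S(\bbD)=\Delta$. Outside $\bbD$, it sends the domain of $g$ onto $W_\theta\setminus\Delta$, and $S\circ g=f_\theta\circ S$ there. Then $S^{-1}\circ f_\theta\circ S$ is a Ghys-like model: it equals $g$ outside $\bbD$ and is conjugate to the rotation inside.

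We iterate $g$ on points of $\Omega$, and stop when the orbit leaves the domain or enters $\adh\bbD$. If it stops at $w\in\bbD$, we say that the point \textbf{falls} at $w$. We write $K_S(z)$ for the dilatation of a map $S$ at $z$.

\begin{theo}[Ch\'eritat {\cite[sections 4 and 6]{C}}]\label{thm_C}
Let $\theta$ have bounded type, and let $H:\bbD\to\bbD$ be a quasiconformal extension of $h$ that fixes the center. Then there is a quasiconformal straightening $S$ such that, almost everywhere, $K_S=K_H$ on $\bbD$, $K_S(z)=K_H(w)$ if $z$ falls at $w$, and $K_S=1$ elsewhere. It sends $c$ to the main critical point.
\end{theo}

A \textbf{David homeomorphism} of the sphere is an orientation preserving homeomorphism of class $W^{1,1}$ such that, for some constants $C,\alpha>0$, the set $\{K_S>t\}$ has spherical area at most $Ce^{-\alpha t}$ for all $t$. Such a map preserves sets of zero area. For every Lipschitz function $u$, the function $u\circ S^{-1}$ is in $W^{1,2}$, and
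\begin{equation}\label{eq_energy}
\int_{S(V)}|\nabla(u\circ S^{-1})|^2\leq\int_V K_S\,|\nabla u|^2
\end{equation}
for every open set $V$. See \cite{Da} and \cite[chapter 20]{AIM}.

\section{The classical estimates on the circle}

Let $\ell_n=|q_n\theta-p_n|$, where $p_n/q_n$ are the convergents. For $x=\chi(t)$, let $m_n(x)$ be the length of $\chi([t-\ell_n,t+\ell_n])$. Let $I_n$ be the arc of closest return from $c$ to $g^{q_n}(c)$.

\begin{theo}[Herman, \'Swi\c{a}tek, Yoccoz]\label{thm_real}
For all irrational $\theta$ and all $n\geq0$:
\begin{enumerate}
\item The arcs $\chi([t-\ell_n,t])$ and $\chi([t,t+\ell_n])$ have comparable lengths, and $m_{n+1}(c)\asymp m_n(c)$.
\item For $1\leq i\leq q_{n+1}$, the map $g^{q_{n+1}-i}$ is a diffeomorphism of bounded distortion on $g^i(I_n)$.
\item Put $a=a_{n+1}$ and $x_j=g^{q_{n-1}+jq_n}(c)$. For $0\leq j<a$, the arc from $x_j$ to $x_{j+1}$ has length $\asymp m_n(c)/\min(j+1,a-j)^2$.
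\item The map $h$ extends to a homeomorphism $H$ of $\adh\bbD$ that fixes the center and is locally quasiconformal in $\bbD$. Moreover $\bbD$ is the union of sets $Y_n$, $n\geq0$, with $K_H\lesssim1+\log^2a_{n+1}$ on $Y_n$. For $n\geq1$, the points $x+iy$ of $Y_n$ satisfy $y\lesssim m_{n-1}(x)$.
\end{enumerate}
\end{theo}

Points (1) and (2) are the real bounds and point (3) is Yoccoz's lemma on almost parabolic maps, see \cite{Pe,FM}. Point (4) is Yoccoz's extension, built from these estimates in the appendix of \cite{PZ}. These results are usually stated for one map at a time. Their constants come only from the cross-ratio inequality and from the bounds in \eqref{eq_power}, and Yoccoz's lemma applies at every level where the return map has negative Schwarzian derivative. By lemma~\ref{lem_compact}, they therefore hold at all levels with constants depending only on $d$. The same uniformity over compact families is used in \cite{C} and \cite{Zh2}.

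We note some consequences of point (1). We have $m_n(\chi(t'))\asymp m_n(\chi(t))$ when $|t-t'|\lesssim\ell_n$. In particular there is $c_0>0$ such that $m_n(x')\asymp m_n(x)$ when $|x-x'|\leq c_0m_n(x)$. Hence, for all $x$ and $x'$,
\begin{equation}\label{eq_lip}
m_n(x')\lesssim m_n(x)+|x-x'|.
\end{equation}
Since $2\ell_{n+2}<\ell_n$, there is $\lambda<1$ such that
\begin{equation}\label{eq_decay}
m_{n+j}(x)\lesssim\lambda^jm_n(x).
\end{equation}
Finally \eqref{eq_power} gives
\begin{equation}\label{eq_step}
m_n(g(x))\asymp m_n(x)\,\big(|x-c|+m_n(x)\big)^{2d-2}.
\end{equation}
So $m_{n+1}(v)\asymp m_n(v)$ as well. We will allow ourselves to increase $\lambda<1$ finitely many times.

\section{The best dilatation}\label{sec_K}

A large entry $a_{n+1}$ forces a large dilatation near the almost parabolic point of level $n$.

\begin{lemma}\label{lem_lower}
Let $S$ be a David straightening, and suppose $a=a_{n+1}$ is larger than some constant. Then there are a real point $p$ and a radius $\rho\gtrsim m_n(c)/\sqrt a$ such that the mean of $K_S$ on the upper half of $\{\rho/2<|z-p|<\rho\}$ is $\gtrsim\log^2a$.
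\end{lemma}

\begin{proof}
Let $H$ be $S|_{\adh\bbD}$ followed by a Riemann map of $\Delta$ that fixes the center. We can choose it so that $H=h$ on the circle. With the notation of theorem~\ref{thm_real}(3), let $p=x_{\lfloor a/2\rfloor}$ and $j=\lceil\sqrt a\rceil$. The arc from $x_j$ to $x_{a-j}$ lies within some distance $r'\asymp m_n(c)/\sqrt a$ of $p$. The point $x_0$ is at distance more than $2r$ from $p$, for some $r\asymp m_n(c)$. We may assume that $r/r'$ is a power of $2$.

Let $u$ be $1$ on $B(p,r')$, be $0$ outside $B(p,r)$, and be an affine function of $\log|z-p|$ in between. Let $\kappa$ be the largest mean of $K_S$ on the dyadic upper half annuli between $r'$ and $r$. Then
\[
\int_{\bbD}K_S|\nabla u|^2\lesssim\kappa/\log a .
\]
The function $u$ vanishes on the vertical half line above $x_0$. So $u\circ H^{-1}$ vanishes on a curve joining $h(x_0)$ to the upper end. Consider the upper half circle of center $h(x_0)$ and radius $s\in[j\ell_n,a\ell_n/3]$. It meets this curve, and $u\circ H^{-1}=1$ at one of its endpoints. By the Cauchy-Schwarz inequality,
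\[
\int_{\bbD}|\nabla(u\circ H^{-1})|^2\geq\int_{j\ell_n}^{a\ell_n/3}\frac{ds}{\pi s}\gtrsim\log a .
\]
By \eqref{eq_energy} and conformal invariance, $\kappa\gtrsim\log^2a$.
\end{proof}

\begin{theo}[Optimal bound on the dilatation]\label{thm_K}
For every $d$ there is $C>1$ with the following property. Let $f$ be a simple map whose main critical point has degree $d$, and let $\theta$ have bounded type, with $M=\sup a_n$. Then $f_\theta$ has a quasiconformal straightening of dilatation at most $C\log^2(M+1)$, and none of dilatation less than $C^{-1}\log^2(M+1)$.
\end{theo}

\begin{proof}
For the first claim, use the extension of theorem~\ref{thm_real}(4) in theorem~\ref{thm_C}. The second claim follows from lemma~\ref{lem_lower} when $M$ is large, and is trivial otherwise.
\end{proof}

\section{Where the orbits fall}\label{sec_area}

In this section $f$ is any simple map and $\theta$ is any irrational. Let $p$ be a point of $\Omega$, or the lower end. Let $\Phi$ be a conformal map from $\Omega$, completed by its end, onto the unit disk, with $\Phi(p)=0$. Let $\mu$ be the pull-back by $\Phi$ of the area measure, normalized to have mass $1$. No constant will depend on $p$.

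\subsection{Levels and good points}

Let $\delta>0$ be a small constant, to be fixed in the proof of lemma~\ref{lem_cross}. The sets
\[
L_n=\{x+iy:\ |y|<\delta\,m_n(x)\}
\]
decrease to the circle. The \textbf{level} of a non real point $z$ is the least $n$ with $z\notin L_n$. Let $e_n$ be the $\mu$-measure of the set of points of $\Omega$ of level $n$. Let $\nu_n$ be the $\mu$-measure of the set of points that fall at a point of level $n$. We write $\nu[i,j]=\nu_i+\dots+\nu_j$.

We say that $z$ is \textbf{at scale $n$} if there is a real $x$ with $|z-x|\lesssim m_n(x)$ and $|\im z|\gtrsim m_n(x)$. This notion is used with finitely many implied constants. We choose $k$ large, $\eta$ small, and then $n_0$ large, to suit all of them. From now on $n\geq n_0$.

A point at scale $n$ has its level in $[n-k,n+k]$. Indeed, for $x'=\re z$, \eqref{eq_lip} and \eqref{eq_decay} give
\[
m_{n+k}(x')\lesssim\lambda^km_n(x),\qquad \lambda^{-k}m_n(x)\lesssim m_{n-k}(x')+m_n(x).
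\]

A point $z\in\Omega$ is \textbf{$n$-good} if there are a univalent map $\psi$ from the unit disk into $\Omega$, with $\psi(0)=z$, and a disk $B\subset B(0,1-\eta)$ of radius $\eta$, such that all points of $\psi(B)$ fall at levels in $[n-k,n+k]$. By lemma~\ref{lem_branch}(1), a point whose orbit contains an $n$-good point is itself $n$-good.

\begin{lemma}\label{lem_good}
The $n$-good points lie in a set of $\mu$-measure $\lesssim\nu[n-k,n+k]$. Every point of $\Omega$ at scale $n$ is $n$-good.
\end{lemma}

\begin{proof}
Let $E$ be the set of points that fall at levels in $[n-k,n+k]$, and let $z$ be $n$-good. By Koebe's theorem for $\Phi\circ\psi$, the set $\Phi(E)$ fills a definite proportion of some disk centered at $\Phi(z)$. The first claim follows from Vitali's covering lemma.

Now let $z\in\Omega$ be at scale $n$, with real point $x$. The points $i\theta$, $1\leq i\leq q_{n+1}$, cut the circle into arcs shorter than $2\ell_n$. So for one such $i$, the arc $J=g^i(I_n)$ has length $\asymp m_n(x)$ and lies at distance $\lesssim m_n(x)$ from $x$. An iterate of $g$ maps it with bounded distortion onto $J'=g^{q_{n+1}}(I_n)$. The arc $J'$ contains $c$, at distance $\gtrsim m_{n+2}(c)\asymp|J'|$ from both endpoints. By lemma~\ref{lem_branch}(1) and reflection, the inverse branch $J'\to J$ extends to a univalent map $\Psi$ on the disk of diameter $J'$. On the lower half of this disk, $\Psi$ and the intermediate branches take values in $\Omega$.

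Near $c$, the map $g-v$ is the power $2d-1\geq3$ of a real coordinate of bounded distortion. So the lower half disk contains a disk $B'$ of radius $\asymp|J'|$, close to $c$, that $g$ maps to points of $\bbD$ at scale $n$. By Koebe's theorem, $\Psi(B')$ contains a disk of radius $\asymp m_n(x)$, at distance $\lesssim m_n(x)$ from $x$ and $\gtrsim m_n(x)$ from the circle. We take for $\psi$ a Riemann map of a lower half disk centered at $x$, whose radius is a large multiple of $m_n(x)$.
\end{proof}

\subsection{Crossing a level}

A step $z\mapsto g(z)$ is a \textbf{jump} if $z$ belongs to a remote component.

\begin{lemma}\label{lem_cross}
Let $z\in\Omega$ and $w=g(z)$.
\begin{enumerate}
\item If $z\in L_n$ and $w\notin L_n$, then $w$ is at scale $n$.
\item If $z\notin L_n$ and $w\in L_n$, then either $z$ is $n$-good, or the step is a jump and $|w-v|\lesssim m_n(v)$.
\end{enumerate}
\end{lemma}

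\begin{proof}
A point outside $L_n$ that lies within $c_0m_n(x)$ of a real point $x$ is at scale $n$. In the inequalities below, the implied constants do not depend on $\delta$.

(1) Let $x=\re z$. By \eqref{eq_power} and \eqref{eq_step}, $|w-g(x)|\lesssim\delta\,m_n(g(x))$. For small $\delta$, the remark above applies.

(2) Let $x'=\re w$, $\rho=\delta\,m_n(x')$ and $V=B(x',2\rho)$. Then $|w-x'|<\rho$.

Suppose first that $v\notin V$. If there is a branch $V\to\Omega$ sending $w$ to $z$, then $z$ is $n$-good, because the points of $B(x'+i\rho,\rho/2)$ are in $\bbD$ and at scale $n$. Otherwise, by lemma~\ref{lem_branch}(2), $z$ is given by the real branch, which is univalent on $V$ by reflection. Let $x$ be the real preimage of $x'$. By Koebe's theorem, $|z-x|$ is at most a constant times the length of the real preimage of $[x'-\rho,x'+\rho]$. So \eqref{eq_power} gives
\begin{equation}\label{eq_close}
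|z-x|\lesssim\delta^{1/(2d-1)}m_n(x).
\end{equation}

Suppose now that $v\in V$. Then $|w-v|\lesssim\delta\,m_n(v)$. If the step is not a jump, \eqref{eq_close} holds with $x=c$.

For small $\delta$, \eqref{eq_close} shows that $z$ is at scale $n$, hence $n$-good.
\end{proof}

Jumps can reach very deep levels at once. What we can show is that deeper targets are not more likely.

\begin{lemma}\label{lem_jump}
There is a non increasing sequence $(\sigma_j)_{j\geq n_0}$, with $\sum\sigma_j\lesssim1$, such that the points whose orbit makes a jump into
\[
A_j=\{m_j(v)\leq|w-v|<m_{j-1}(v)\}
\]
have $\mu$-measure at most $\sigma_j$. If the ramification is bounded by $N$, then $\sigma_j\lesssim\lambda^{2j/N}$.
\end{lemma}

\begin{proof}
For $0<|w-v|<r_0$, let $\varrho^*(w)=\frac1\pi\sum|(\Phi\circ\psi)'(w)|^2$. The sum is over all inverse branches $\psi$ of all iterates of $g$ at $w$, along backward orbits in $\Omega$ whose first step is in a remote component. The points that make a jump into a set $E$ have measure at most $\int_E\varrho^*$. Equality holds if $E\subset\bbD$, since an orbit falls only once. So $\varrho^*$ has integral at most $1$ on the upper half of $B(v,r_0)$.

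This family of branches is stable under analytic continuation in the punctured disk, and its members are univalent on simply connected subsets. By Koebe's theorem, the series converges locally uniformly, and $\varrho^*$ varies by a bounded factor on each circle $|w-v|=r\leq r_0/2$. Thus
\[
\Lambda(r)=r^2\int_0^{2\pi}\varrho^*(v+re^{i\alpha})\,d\alpha
\qquad\text{satisfies}\qquad
\int_0^{r_0/2}\Lambda(r)\,\frac{dr}r\lesssim1 .
\]
The function $|w-v|^2\varrho^*(w)$ is subharmonic, so $\Lambda$ is a convex function of $\log r$. It is non negative and integrable as $\log r\to-\infty$. Hence it is non decreasing.

The annuli $A_j$ have bounded modulus, so we can take $\sigma_j=C\Lambda(m_{j-1}(v))$. We have $\Lambda(r)\lesssim\int_r^{2r}\Lambda(s)\,ds/s$, and the intervals $[m_j(v),2m_j(v)]$ have bounded overlap. This bounds $\sum\sigma_j$.

If a remote component has finite degree $D$, its branches are single valued holomorphic functions of $(w-v)^{1/D}$ on a whole disk. By subharmonicity, their contribution to the integral of $\varrho^*$ over $B(v,r)$ is at most $(2r/r_0)^{2/D}$ times their contribution over $B(v,r_0/2)$. With bounded ramification this gives $\Lambda(r)\lesssim r^{2/N}$.
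\end{proof}

\subsection{The estimate}

\begin{prop}\label{prop_area}
There is $\lambda<1$, depending only on $d$, such that for all $n\geq0$,
\[
\nu_n\lesssim\lambda^n+\sum_{j\geq n_0}\lambda^{|n-j|}(e_j+\sigma_j).
\]
\end{prop}

\begin{proof}
Let $n_0+k\leq i<j$, and consider an orbit that falls in $L_i\setminus L_j$. Either it starts in this set, or some step enters it.

If this step comes from $L_j$, its endpoint is at scale $j$ by lemma~\ref{lem_cross}. Then the orbit falls at a level in $[j-k,j+k]$, or its starting point is $j$-good.

If the step comes from outside $L_i$, then the starting point is $i$-good, or the step is a jump to a point $w$ with $|w-v|\lesssim m_i(v)$. In the latter case $|w-v|\gtrsim m_j(v)$, because $w\notin L_j$. So $w\in A_l$ for some $l\in[i-k,j+k]$.

Lemmas~\ref{lem_good} and~\ref{lem_jump} now give
\[
\nu[i+1,j]\leq C\big(\nu[i-k,i+k]+\nu[j-k,j+k]\big)+\sum_{l=i-k}^{j+k}(e_l+\sigma_l).
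\]
We finish with Widman's hole filling argument. Put $u(r)=\nu[n-r,n+r]$ and $r'=r+2k+1$, and take $i=n-r-k-1$, $j=n+r+k+1$. The term in parentheses is $u(r')-u(r)$. So, as long as $n-r'\geq n_0$,
\[
u(r)\leq\frac C{C+1}\,u(r')+\sum_{|l-n|\leq r'}(e_l+\sigma_l).
\]
We iterate this from $r=0$ as long as possible, and bound the last value of $u$ by $1$.
\end{proof}

\section{The David straightening}\label{sec_David}

Let $\theta_s$ be the number whose first $s$ entries are those of $\theta$, and whose other entries are $1$. Then $\theta_s\to\theta$ and $g_s\to g$. Also $\chi_s\to\chi$ uniformly, because these maps are monotone, the critical orbits converge, and the critical orbit of $g$ is dense in the circle.

\begin{lemma}\label{lem_limit}
Let $S_s$ be straightenings for $f_{\theta_s}$, given by theorem~\ref{thm_C}. Suppose that the $S_s$ are equicontinuous on the circle and the $S_s^{-1}$ are equicontinuous on the sphere. Then $f_\theta$ has a Siegel disk $\Delta$. It is a Jordan domain, compactly contained in $W_\theta\cap\bbC$, and its boundary contains the main critical point and no other critical point. Every limit of the $S_s$ on the circle conjugates $g$ to $f_\theta|_{\partial\Delta}$.
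\end{lemma}

\begin{proof}
Pass to a subsequence along which both families converge. The limit $\gamma$ of $S_s$ on the circle has a left inverse, so it is injective. Let $\Gamma$ be its image.

Equicontinuity of $S_s^{-1}$ keeps the closed disks $S_s(\adh\bbD)$ at a definite distance from $\infty$ and from the complement of $W_{\theta_s}$. It also keeps their boundaries away from $0$. The sets $W_{\theta_s}$ are images of $W_\theta$ by rotations that tend to the identity. So $\Gamma$ bounds a Jordan domain $V\ni0$ with $\adh V\subset W_\theta\cap\bbC$, and $f_\theta\circ\gamma=\gamma\circ g$.

By the argument principle, $f_\theta$ is an automorphism of $V$. The main critical points of the maps $f_{\theta_s}$ converge to that of $f_\theta$, which therefore lies on $\Gamma$. So $V$ is the whole Siegel disk. Every critical point on $\Gamma$ is mapped to $1$, so there is only one.
\end{proof}

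\begin{theo}\label{thm_David}
Let $f$ be a simple map with bounded ramification. Then $f_\theta$ has a David straightening if and only if $\log a_n=O(\sqrt n)$. In that case its David constants can be chosen to depend only on $d$, $N$ and $\sup_n(\log a_n)/\sqrt n$.
\end{theo}

\begin{proof}
Let $S$ be a David straightening. The mean of $K_S$ on a set of area $A$ is then $O(1+|\log A|)$. Since $m_n(c)\geq C^{-n-1}$, lemma~\ref{lem_lower} gives
\[
\log^2a_{n+1}=O(n+1+\log a_{n+1}).
\]
So $\log a_n=O(\sqrt n)$.

Conversely, assume this condition, and let constants depend on the data in the statement. Build $S_s$ from the extension $H_s$ of theorem~\ref{thm_real}(4). By \eqref{eq_decay}, the points of $Y_j$ have level at least $j-O(1)$. So $K_{H_s}\lesssim n+1$ at the points of $\bbD$ of level $n$. These points have spherical area $\lesssim\lambda^n$.

In section~\ref{sec_area}, take for $p$ the lower end. Then $\mu$ is comparable to the spherical area on $\Omega$, and both $e_j$ and $\sigma_j$ decay exponentially. By proposition~\ref{prop_area}, so does $\nu_n$, uniformly in $s$. Hence the $S_s$ are David homeomorphisms with uniform constants, and they fix $0$, $1$ and $\infty$.

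By Tukia's compactness theorem \cite{Tu}, a subsequence converges uniformly to a David homeomorphism $S$, whose constants depend only on the previous ones. The inverses converge uniformly too. The map $S$ matches the domains and conjugates the maps outside $\bbD$, and $S(\bbD)=\Delta$ by lemma~\ref{lem_limit}.
\end{proof}

Quadratic polynomials are simple maps. So the arithmetic condition of \cite{PZ} is exactly the range of the David surgery performed there.

\section{The Siegel disk of any simple map}

Lemma~\ref{lem_limit} needs much less than a David bound. Bounds on the mean of the dilatation are enough.

\begin{theo}\label{thm_Jordan}
Let $f$ be a simple map. Assume that $\log q_n=O(n)$, or that $f$ has bounded ramification and $\log a_n=O(n)$. Then the Siegel disk of $f_\theta$ is a Jordan domain, compactly contained in $W_\theta\cap\bbC$. Its boundary contains the main critical point and no other critical point, and $f_\theta$ is conjugate on it to the rotation.
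\end{theo}

The condition $\log q_n=O(n)$ holds for almost every $\theta$, by Khinchin's theorem.

\begin{proof}
Constants may now depend on $f$ and $\theta$, but not on $s$. In steps 1 to 3 we work with $\theta_s$ and drop the index. Put $b_n=\log(a_n+1)$, and $b_n=0$ for $n\leq0$. Under both hypotheses $b_n\lesssim n$ for $n\geq1$. Under the first one, $b_1+\dots+b_n\lesssim n$.

\medskip\noindent\emph{Step 1: another extension.}
Lift $\chi$ to the real line. Let $A_+$ and $A_-$ be its means on $[t,t+y]$ and on $[t-y,t]$. The Beurling-Ahlfors extension \cite{BA}
\[
T(t+iy)=\tfrac12(A_++A_-)+i(A_+-A_-)
\]
is a diffeomorphism of the upper half plane that commutes with the unit translation. It is quasiconformal, because $\theta_s$ has bounded type. We use $H=T^{-1}$ in theorem~\ref{thm_C}, and call $S$ the resulting straightening.

On each half plane $y\geq y_0>0$, the dilatation of $T$ is bounded independently of $s$. Indeed, intervals of length at least $y_0/2$ have images by $\chi$ of comparable length, which bounds the derivative from above and the Jacobian from below. For every $y>0$, and every measurable set $E$,
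\[
\|DT(t+iy)\|\lesssim\frac{\chi(t+y)-\chi(t-y)}{y},
\qquad
\int_{T(E)}K_H=\int_E\|DT\|^2 .
\]
We also need the following implication, where $x=\chi(t_0)$:
\begin{equation}\label{eq_far}
|t-t_0|+y/2\geq\ell_n\quad\Longrightarrow\quad|T(t+iy)-x|\gtrsim m_n(x).
\end{equation}
For $t\geq t_0$ it follows from $2|T-x|\geq A_+-x\geq\frac12(\chi(t+y/2)-x)$. The other case is symmetric.

For $n\geq n_0$, cut the circle into arcs $I$ of length between $\ell_n$ and $2\ell_n$. Let $E_I=I\times[\ell_{n+1},\ell_n]$ and $m=|\chi(I)|$. On $E_I$, the difference $\chi(t+y)-\chi(t-y)$ is $\lesssim m$, and its integral over $t\in I$ is $\lesssim ym$. Since $\ell_n/\ell_{n+1}\leq a_{n+2}+1$, we get
\begin{equation}\label{eq_box}
\int_{T(E_I)}K_H\lesssim m^2\,b_{n+2}.
\end{equation}

\medskip\noindent\emph{Step 2: the mean of $K_S$ on $\Omega$.}
Let $\varrho$ be the density on $\bbD$ of the image of $\mu$ by the map that sends a point to the place where it falls. It is a sum of terms $\frac1\pi|(\Phi\circ\psi)'|^2$. By lemma~\ref{lem_branch}, each of these branches $\psi$ is univalent on the round disks that are centered in $\bbD$ and avoid $v$.

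On $E_I$ we have $y/2\geq\ell_{n+3}$. So \eqref{eq_far} gives $|T-v|\gtrsim m_{n+3}(v)\asymp m_n(v)$, and then \eqref{eq_lip} gives $m\asymp m_n(\re T)\lesssim|T-v|$. Consider the square $Q_I=\chi(I)\times[m,2m]$. Any point of $T(E_I)$ is joined to any point of $Q_I$ by a path in $\bbD$, of length $\lesssim m$, at distance $\gtrsim m$ from $v$. By Koebe's theorem, $\varrho$ takes comparable values on these two sets. With \eqref{eq_box},
\[
\int_{T(E_I)}K_H\,\varrho\lesssim b_{n+2}\int_{Q_I}\varrho .
\]
For a given $n$, the squares $Q_I$ have disjoint interiors and consist of points at scale $n$. Hence
\[
\int_\Omega K_S\,d\mu\lesssim1+\sum_{n\geq n_0}b_{n+2}\,\nu[n-k,n+k].
\]
We insert proposition~\ref{prop_area}. The terms $\lambda^n$ contribute a constant, and the terms $e_j$ contribute $\lesssim\sum je_j$.

The terms $\sigma_j$ also contribute a constant. With bounded ramification, this is because they decay exponentially. Under the first hypothesis, we use that $\sigma_j$ is non increasing with bounded sum. Summation by parts gives $\sum_j\sigma_jb_{j+i}\lesssim1+|i|$ for every integer $i$, and this is summable against $\lambda^{|i|}$. In both cases
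\begin{equation}\label{eq_mean}
\int_\Omega K_S\,d\mu\lesssim1+\sum_jj\,e_j .
\end{equation}

Take for $p$ the lower end. Then \eqref{eq_mean} bounds the spherical integral of $K_S$ on $\Omega$. On $\bbD$, this integral is $\lesssim1+\sum\lambda^nb_{n+2}$ by \eqref{eq_box} and \eqref{eq_decay}. So
\begin{equation}\label{eq_L1}
\int_{\bbS^2}K_S\lesssim1 .
\end{equation}

\medskip\noindent\emph{Step 3: the mean of $K_S$ on small disks.}
Let $x=\chi(t_0)$ be real and let $r_n=\epsilon\,m_n(x)$, where $\epsilon$ is a small constant. We claim that, for $n\geq n_0$,
\begin{equation}\label{eq_local}
\int_{B(x,r_n)}K_S\lesssim n\,r_n^2 .
\end{equation}
By \eqref{eq_far}, the upper half of this disk lies in the image by $T$ of $\{|t-t_0|<\ell_n,\ y<2\ell_n\}$. The part with $y\geq\ell_n$ contributes $\lesssim r_n^2$. By \eqref{eq_box} and \eqref{eq_decay}, the rest contributes $\lesssim r_n^2\sum_{j\geq n}\lambda^{j-n}b_{j+2}\lesssim nr_n^2$.

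For the lower half, take $p=x-ir_n$. Near the circle, $\mu$ has density $\asymp r_n^2/(r_n+|z-x|)^4$. For $j\geq n$, the thickness of $L_j$ at a real point $x'$ is $\lesssim\lambda^{j-n}(r_n+|x'-x|)$, by \eqref{eq_lip} and \eqref{eq_decay}. So $\mu(L_j\cap\Omega)\lesssim\lambda^{j-n}$, and $\sum je_j\lesssim n$. Now \eqref{eq_mean} proves the claim.

\medskip\noindent\emph{Step 4: equicontinuity.}
By \eqref{eq_energy} and \eqref{eq_L1}, the homeomorphisms $S_s^{-1}$ have bounded Dirichlet integrals. They fix three points, so they are equicontinuous by the Courant-Lebesgue lemma.

On the circle we argue as in Lehto's criterion. By \eqref{eq_energy} and \eqref{eq_local}, the image by $S_s$ of $\{r_n/2<|z-x|<r_n\}$ has modulus $\gtrsim1/n$. By \eqref{eq_decay}, these annuli are disjoint when $n$ runs through a fixed arithmetic progression. So for large $n$, the set $S_s(B(x,r_n))$ is separated from $\{0,\infty\}$ by an annulus of modulus $\gtrsim\log n$. Its spherical diameter thus tends to $0$, uniformly in $s$ and $x$. For a fixed $n$, the radius $r_n$ is bounded below independently of $s$ and $x$, because $\chi_s\to\chi$. Hence the $S_s$ are equicontinuous on the circle, and lemma~\ref{lem_limit} applies.
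\end{proof}

\section{The area of Julia-Lavaurs sets}

Consider a Lavaurs map of $P$ whose horn map has multiplier $e^{2i\pi\theta}$ at the upper end. As in \cite{C}, its Julia-Lavaurs set is the boundary of the set of points that no iterate of the Lavaurs map sends into the basin of infinity of $P$.

\begin{cor}
If $\log a_n=O(\sqrt n)$, and in particular if $\theta$ has bounded type, this Julia-Lavaurs set has zero area.
\end{cor}

\begin{proof}
We first show that the set $X$ of points with an infinite $g$-orbit in $\Omega$ has zero area. The component of $g^{-1}(\Omega\cup\{\infty\})$ that contains $\infty$ is a proper subset of $\Omega\cup\{\infty\}$, and is mapped isomorphically onto it. So $\infty$ is repelling, and no orbit in $\Omega$ tends to it. Two cases remain for $z\in X$.

Suppose the orbit of $z$ accumulates on the circle. By lemma~\ref{lem_cross}(2), $z$ is $n$-good for infinitely many $n$, or its orbit jumps into infinitely many $A_j$. By lemmas~\ref{lem_good} and~\ref{lem_jump} and the Borel-Cantelli lemma, such points form a null set.

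Suppose the orbit has a limit point in $\Omega$. We use the usual density argument \cite{Ly}. Choose a simply connected domain in $\Omega$ that contains this point and a closed disk $B$ with $g(B)\subset\bbD$. Pull it back along the orbit, from the times when the orbit is close to the limit point. The pull-backs of $B$ avoid $X$. They are disjoint, since they fall at different times. By Koebe's theorem, they fill a definite proportion of arbitrarily small disks centered at $z$. So $z$ is not a density point of $X$.

Thus $X$ is null, and so is the set of points that reach the circle. By theorem~\ref{thm_David}, the points with an infinite orbit under the horn map that never enters $\Delta$ form a null set.

The Julia set of $P$ has zero area \cite{Ly}, and so do its iterated preimages by the Lavaurs map. Any other point of the Julia-Lavaurs set is sent by the attracting Fatou coordinate to a point with an infinite orbit under the horn map. This orbit does not enter $\Delta$, since otherwise no nearby point would escape. The Fatou coordinate is holomorphic and nowhere locally constant, so the preimage of a null set is null.
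\end{proof}

\section{Examples}

The map $ze^z$, suitably rescaled, is simple with bounded ramification. So are the uncountably many inequivalent entire maps built in \cite{C}. Theorems~\ref{thm_K}, \ref{thm_David} and~\ref{thm_Jordan} all apply to them.

For an example of the other kind, take $1-\frac{e^2}{4}z^2e^z$. Its critical values are $0$ and $1$, and its only finite asymptotic value is $1$. It has a simple positive zero $z_0$, and it maps $[0,z_0]$ homeomorphically onto $[0,1]$. So it becomes a simple map when we precompose it with $z\mapsto z+z_0$. The next statement shows that theorem~\ref{thm_David} fails for this map, and that theorem~\ref{thm_Jordan} cannot be obtained for it from a David straightening.

\begin{prop}
Let $f$ be a simple entire map that has $1$ as an asymptotic value. If $f_\theta$ has a David straightening, then $\log a_n=O(\sqrt{\log n})$. So for almost every $\theta$ it has none.
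\end{prop}

\begin{proof}
Constants may depend on $f$ and on the straightening $S$. Let $n$ and $a=a_{n+1}$ be large. The arc from $x_0$ to $x_a$ has length and distance to $c$ both comparable to $m_n(c)$. So $g$ has bounded distortion on it, and the proof of lemma~\ref{lem_lower} applies to the points $g(x_j)$. It gives a half annulus in $\bbD$ on which the mean of $K_S$ is $\gtrsim\log^2a$. Its center is at distance $\asymp m_n(v)$ from $v$. Its radius is $\gtrsim m_n(v)/\sqrt a$, and can be taken less than half that distance.

Some remote component is mapped conformally onto a left half plane by $\log(g-v)$. Lift the half annulus to it, with arguments in $(0,\pi)$. We have $\log(1/m_n(v))\asymp n$. By Koebe's theorem, the lift has bounded distortion and spherical area $\gtrsim n^{-6}/a$.

Since $S\circ g=f_\theta\circ S$, we have $K_S=K_S\circ g$ almost everywhere on the lift. The David condition thus gives $\log^2a\lesssim\log n+\log a$, which is the first claim. The second one follows because, for almost every $\theta$, $a_n\geq n$ infinitely often.
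\end{proof}

\section{Conclusion}

The order of the best dilatation is now known for all simple maps, and the range of the David surgery is known for those with bounded ramification. The arithmetic conditions in theorem~\ref{thm_Jordan} are probably not optimal. One expects a compactly contained Jordan domain for every Brjuno number, with the critical point on the boundary exactly for Herman numbers. We do not prove this. Our bounds pay a factor $\log a_n$ at level $n$, and they do not cover all Diophantine numbers.

\end{document}
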